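\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\U}{\mathcal{U}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Triv}{\mathcal{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\scp}{\mathrm{sc}}
\newcommand{\rn}[1]{\textup{(\textsc{#1})}}
\newcommand{\live}{\mathsf{live}}
\newcommand{\idle}{\mathit{idle}}
\newcommand{\busy}{\mathit{busy}}

\begin{document}

\title[Recurrent coinduction]{Recurrent coinduction: regular reasoning with
infinitary rules and validity conditions}
\author{Claude}
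\date{Autonomous unpublished manuscript}

\begin{abstract}
Dagnino proved that, when every rule has finitely many premises, the
judgements with a regular derivation form a rational fixed point and can be
defined inductively by means of circular hypotheses. We extend both results in
two directions at once. Rules may have arbitrary sets of premises, and infinite
branches may be subject to a validity condition, such as a parity or Muller
condition. Regular trees are replaced by \emph{recurrent} trees, in which every
infinite branch meets some subtree infinitely often; the two notions agree on
finitely branching trees. We construct a fixed point of an arbitrary monotone
function that extends the rational one, prove that it consists of the
judgements with a valid recurrent derivation, and characterise it inductively.
Moreover, any valid derivation in which every infinite branch meets some
\emph{judgement} infinitely often can be replaced by a valid recurrent one.
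The results hold for all locally countable generalised Rabin conditions, and
can fail for a condition with $\aleph_1$ clauses.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A circular argument establishes a judgement by reducing it, after some steps,
to itself. Dagnino \cite{Dag21} gave a syntax-free account of such arguments.
He calls a judgement regularly derivable if it has a proof tree with finitely
many different subtrees. He shows that these judgements form the rational fixed
point of the inference operator \cite[Theorem~4.4]{Dag21}, and that they are
the theorems of an inductive system with circular hypotheses
\cite[Theorem~5.2]{Dag21}.

Two common features of circular arguments lie outside this theory. Consider a
server that accepts a job of any size $n$ and works until the job is done:
\[
\idle\to\busy_n,\qquad \busy_{n+1}\to\busy_n,\qquad \busy_0\to\idle .
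\]
To prove that it always becomes available again, we use the rule on the left
and obtain the derivation on the right:
\[
\frac{\{\live(s')\mid s\to s'\}}{\live(s)}
\qquad\qquad
\dfrac{\dfrac{\dfrac{\vdots}{\live(\idle)}}{\live(\busy_0)}\quad
\dfrac{\dfrac{\dfrac{\vdots}{\live(\idle)}}{\live(\busy_0)}}{\live(\busy_1)}
\quad\cdots}{\live(\idle)}
\]
First, one rule has \emph{infinitely many premises}. The derivation is
therefore not regular, although a single circular hypothesis closes all its
branches. With such rules the regularly derivable judgements need not even form
a fixed point: a judgement whose only rule has infinitely many axioms as
premises is not among them. Second, the argument is correct only because every
infinite branch meets $\live(\idle)$ infinitely often. \emph{Validity
conditions} of this kind are essential in circular proof systems
\cite{BS11,FS13}, and their relation to the theory is left as a question in
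\cite[Section~8]{Dag21}.

We treat both features together, by asking for repetition along each branch
separately. The contributions are as follows.
\begin{itemize}
\item We define the \emph{recurrent fixed point} of any monotone function on an
algebraic lattice, relative to a validity condition. For a finitary function
and the trivial condition, it is the rational fixed point.
\item For every inference system and every locally countable condition, we
prove that this fixed point is the set of judgements with a valid recurrent
derivation, and we give an equivalent inductive system
(Theorem~\ref{thm:main}). The two theorems of \cite{Dag21} are the case of
finitary rules and the trivial condition.
\item The same theorem shows that repetition of \emph{judgements} can always be
improved to repetition of \emph{subtrees} without losing validity. The method
of \cite{Dag21}, which selects one rule for each judgement, cannot achieve this
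(Example~\ref{ex:memory}).
\item We show that neither of our restrictions on validity conditions can be
dropped (Examples~\ref{ex:aleph} and~\ref{ex:infG}).
\end{itemize}

Section~\ref{sec:is} states the main theorem and Section~\ref{sec:fp}
constructs the fixed point. The proof occupies Sections~\ref{sec:sem}
and~\ref{sec:ind}. Section~\ref{sec:reason} derives proof principles, and
Section~\ref{sec:inst} examines particular conditions. Earlier work, including
the sources of our techniques, is discussed in Section~\ref{sec:related}, and
Section~\ref{sec:concl} lists open questions.

\subsubsection*{Notations}
We work in ZFC. We write $\wp(X)$ for the power set of $X$, $\varepsilon$ for
the empty list, and juxtaposition for concatenation of lists. Least and
greatest fixed points are denoted by $\mu$ and $\nu$.

\section{Inference systems and recurrent derivations}\label{sec:is}

Fix a set $\U$ of \emph{judgements}. An \emph{inference system} $\I$ is a set
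of \emph{rules} $(P,j)$, with premises $P\subseteq\U$ and conclusion $j\in\U$.
It is \emph{finitary} if every $P$ is finite; we assume this only where stated.
Its \emph{inference operator} is
\[
F_\I(X)=\{j\mid (P,j)\in\I\text{ for some }P\subseteq X\}.
\]
A \emph{proof tree} is a rooted tree labelled by judgements, such that siblings
have different labels and $(P,j)\in\I$ whenever a node has label $j$ and $P$ is
the set of labels of its children. It is a proof tree \emph{for} the label of
its root. Isomorphic labelled trees are identified. A \emph{branch} is an
infinite path from the root. A tree is \emph{well-founded} if it has no branch,
and \emph{regular} if it has finitely many different subtrees.

\begin{defi}
A tree is \emph{recurrent} if, along each of its branches, some subtree occurs
infinitely often.
\end{defi}

Well-founded trees and regular trees are recurrent, and so is the derivation in
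the introduction.

\begin{prop}\label{prop:konig}
A finitely branching recurrent tree is regular.
\end{prop}
\begin{proof}
Consider the graph of subtrees of the tree $T$, with an edge from each subtree
to its direct subtrees. Every vertex has finite out-degree and is reachable
from $T$. If the graph is infinite, K\"onig's lemma applied to a spanning tree
rooted at $T$ gives an infinite path of pairwise different subtrees. This path
lifts to a branch of $T$, so $T$ is not recurrent.
\end{proof}

\begin{defi}\label{def:cond}
A \emph{clause} is a pair $(\G,A)$, where $\G$ is a finite, possibly empty, set
of subsets of $\U$, and $A\subseteq\U$ is its \emph{scope}. An infinite
sequence of judgements \emph{satisfies} the clause if it eventually stays in
$A$ and meets every $G\in\G$ infinitely often.

A \emph{condition} $\C$ is a set of clauses. It is \emph{locally countable} if,
for each finite $S\subseteq\U$, there are only countably many $(\G,A)\in\C$
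such that $S$ meets every $G\in\G$. A sequence is \emph{valid} if it satisfies
some clause of $\C$, and a proof tree is valid if the sequence of labels on
each branch is valid.
\end{defi}

These are generalised Rabin conditions, except that there may be infinitely,
even uncountably, many clauses. The following are locally countable.
\begin{itemize}
\item The \emph{trivial} condition $\Triv=\{(\emptyset,\U)\}$ accepts all proof
trees. The empty condition accepts the well-founded ones.
\item Let $\chi$ colour $\U$ with finitely many colours. A \emph{Muller}
condition lists the sets $S$ that are allowed as the set of colours seen
infinitely often. It has a clause $(\{\chi^{-1}(k)\mid k\in S\},\chi^{-1}(S))$
for each such $S$. B\"uchi, parity, Rabin and Streett conditions are special
cases.
\item Any family of finite sets $S\subseteq\U$, of whatever cardinality, gives
a condition with clauses $(\{\{j\}\mid j\in S\},S)$.
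\end{itemize}

\begin{defi}[Recurrent interpretation]
$\Rec(\I,\C)$ is the set of judgements that have a valid recurrent proof tree.
\end{defi}

The main theorem refers to the fixed point $\rho_\C$ of
Definition~\ref{def:fp} and to the inductive system of
Definition~\ref{def:loop}.

\begin{thm}\label{thm:main}
Let $\I$ be any inference system and $\C$ a locally countable condition. For
every judgement $j$, the following are equivalent.
\begin{enumerate}
\item $j\in\Rec(\I,\C)$.
\item $j$ has a valid proof tree along each branch of which some judgement
occurs infinitely often.
\item $j\in\rho_\C F_\I$.
\item $\varepsilon\rhd j$ has a well-founded derivation.
\end{enumerate}
\end{thm}

The implication (1)$\Rightarrow$(2) is immediate. We prove
(2)$\Rightarrow$(3) in Section~\ref{sec:sem}, and
(3)$\Rightarrow$(4)$\Rightarrow$(1) in Section~\ref{sec:ind}. Only
(2)$\Rightarrow$(3) uses local countability.

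\section{The recurrent fixed point}\label{sec:fp}

An element $c$ of a complete lattice is \emph{compact} if, whenever it is below
the join of a directed set, it is below a member of that set. The lattice is
\emph{algebraic} if every element is a join of compact ones. In $\wp(\U)$, the
compact elements are the finite sets. A function is \emph{finitary} if it
preserves joins of non-empty directed sets. For finitary $F$, the
\emph{rational fixed point} $\rho F$ is the join of all compact $c$ with
$c\le F(c)$ \cite{AMV06,Dag21}.

Let $L$ be an algebraic lattice and let $F\colon L\to L$ be monotone. A
\emph{condition} on $L$ is a set $\C$ of pairs $(\G,a)$, with $\G\subseteq L$
finite and $a\in L$. We no longer ask a post-fixed point to be compact.
Compactness is required only of the part that is assumed circularly.

\begin{defi}\label{def:fp}
Let $\vdash$ be the least binary relation on $L$ closed under the following
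rules.
\begin{description}
\item[\rn{step}] If $x\le F(y)$, then $y\vdash x$.
\item[\rn{join}] If $y\vdash x_i$ for all $i$ in some index set, then
$y\vdash\bigvee_i x_i$.
\item[\rn{cut}] If $y\vdash x$ and $y\vee x\vdash x'$, then $y\vdash x\vee x'$.
\item[\rn{loop}] Let $(\G,a)\in\C$ and $c\le x\le a$, with $c$ compact. If
$y\vee c\vdash x$, and $y\vee(x\wedge g)\vdash x$ for all $g\in\G$, then
$y\vdash x$.
\end{description}
The \emph{recurrent fixed point} of $F$ under $\C$ is
$\rho_\C F=\bigvee\{x\mid\bot\vdash x\}$.
\end{defi}

Informally, $y\vdash x$ says that all of $x$ follows from the assumptions $y$
by an argument that stays within $x$. The premises of \rn{loop} say that this
argument can be steered to $c$, and also to each $g\in\G$.

\begin{lem}\label{lem:basic}
If $y\vdash x$, then $x\le F(y\vee x)$, and $y'\vdash x$ for all $y'\ge y$.
\end{lem}
\begin{proof}
Both claims follow by rule induction from the monotonicity of $F$. For the
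first claim in the case \rn{loop}, the premise $y\vee c\vdash x$ gives
$x\le F(y\vee c\vee x)=F(y\vee x)$.
\end{proof}

For $b\in L$, call $y$ \emph{$b$-saturated} if $y\vdash x$ and $x\le b$ imply
$x\le y$. Put
\[
m_b(y)=\bigvee\{x\le b\mid y\vdash x\},\qquad \cl_b(y)=y\vee m_b(y).
\]
By \rn{join}, we have $y\vdash m_b(y)$.

\begin{lem}\label{lem:sat}
\leavevmode
\begin{enumerate}
\item $\cl_b(y)$ is the least $b$-saturated element above $y$. In particular,
$\cl_b$ is monotone.
\item A meet of $b$-saturated elements is $b$-saturated.
\item If $y$ is $b$-saturated, then $b\wedge F(y)\le y$.
\end{enumerate}
\end{lem}
\begin{proof}
If $\cl_b(y)\vdash x$ and $x\le b$, then \rn{cut} gives
$y\vdash m_b(y)\vee x$, so $x\le m_b(y)$. Thus $\cl_b(y)$ is $b$-saturated. If
$z\ge y$ is $b$-saturated, then $z\vdash m_b(y)$ by Lemma~\ref{lem:basic}, so
$m_b(y)\le z$. This proves (1). Item (2) follows from the second claim of
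Lemma~\ref{lem:basic}, and item (3) from \rn{step}.
\end{proof}

\begin{thm}\label{thm:fp}
$\rho_\C F$ is a $\top$-saturated fixed point of $F$.
\end{thm}
\begin{proof}
Let $r=\rho_\C F=m_\top(\bot)=\cl_\top(\bot)$. Since $\bot\vdash r$,
Lemma~\ref{lem:basic} gives $r\le F(r)$. By Lemma~\ref{lem:sat}, $r$ is
$\top$-saturated and $F(r)\le r$.
\end{proof}

\begin{prop}\label{prop:conserv}
If $F$ is finitary and $\Triv=\{(\emptyset,\top)\}$, then
$\rho_\Triv F=\rho F$.
\end{prop}
\begin{proof}
If $c$ is compact and $c\le F(c)$, then $c\vdash c$ by \rn{step}, and
$\bot\vdash c$ by \rn{loop}. Hence $\rho F\le\rho_\Triv F$.

For the converse, let $K(y)$ be the set of compact $k$ with $k\le F(y\vee k)$,
and let $r(y)=\bigvee K(y)$. The set $K(y)$ is closed under finite joins, hence
directed, and $r(\bot)=\rho F$. We show by rule induction that $y\vdash x$
implies $x\le r(y)$. The case \rn{join} is immediate.
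\begin{description}
\item[\rn{step}] Every compact element below $x$ belongs to $K(y)$.
\item[\rn{cut}] We have $x\le r(y)$ and $x'\le r(y\vee x)$. If
$k\in K(y\vee x)$, then $k\le F(y\vee r(y)\vee k)$. As $F$ is finitary and $k$
is compact, $k\le F(y\vee k'\vee k)$ for some $k'\in K(y)$. So
$k\vee k'\in K(y)$. Therefore $r(y\vee x)\le r(y)$.
\item[\rn{loop}] We have $c\le x\le r(y\vee c)$, so $c\le k_0$ for some
$k_0\in K(y\vee c)$. Then $k\vee k_0\in K(y)$ for every $k\in K(y\vee c)$.
Therefore $r(y\vee c)\le r(y)$. \qedhere
\end{description}
\end{proof}

\section{Fixed point semantics for recurrent derivations}\label{sec:sem}

From now on $L=\wp(\U)$ and $F=F_\I$. Given any proof tree for a judgement
outside $\rho_\C F$, we shall find a branch that is invalid or on which every
judgement occurs only finitely often.

A \emph{task} is a triple $\theta=(h,\G,A)$ with $h\in\U$ and $(\G,A)\in\C$.
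Its \emph{scope} is $A$. Its \emph{targets} are $G_0=\{h\}$ and the members
$G_1,\dots,G_m$ of $\G$, in a fixed order. A sequence \emph{fulfils} $\theta$
if it eventually stays in $A$ and meets every target infinitely often. The
branch we seek must fulfil no task. We deal first with one task, then with
finitely many, and finally with all of them.

\subsubsection*{One task}
Let $Y$ be $B$-saturated, let $\theta$ be a task as above, and put
$B'=B\cap A$. For $0\le t\le m$ and ordinals $\alpha$, define
\[
\Psi_t(Z)=\cl_{B'}\bigl(Y\cup(G_t\cap B'\cap F(Z))\bigr),
\qquad
Z_\alpha=\bigcap_{\beta<\alpha}\ \bigcap_{t\le m}\Psi_t(Z_\beta),
\]
so that $Z_0=\U$.

\begin{lem}\label{lem:rank}
For every $j\notin Y$ there are $\alpha$ and $t$ with
$j\notin\Psi_t(Z_\alpha)$.
\end{lem}
\begin{proof}
The sets $Z_\alpha$ decrease and the maps $\Psi_t$ are monotone, so
$Z_{\alpha+1}=\bigcap_t\Psi_t(Z_\alpha)$. Hence the sequence reaches a set $Z$
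with $Z=\bigcap_t\Psi_t(Z)$. It suffices to show that $Z\subseteq Y$.

The set $Z$ contains $Y$. By Lemma~\ref{lem:sat} it is $B'$-saturated, so it
also contains $X=B'\cap F(Z)$. Put $V_t=Y\cup(X\cap G_t)$ and
$M_t=m_{B'}(V_t)$. Since $V_t\subseteq Z$, we have
\[
Z\subseteq\Psi_t(Z)=\cl_{B'}(V_t)\subseteq Z,
\]
that is, $Z=V_t\cup M_t$. From $V_t\vdash M_t$ and Lemma~\ref{lem:basic} we get
$M_t\subseteq B'\cap F(Z)=X$. By \rn{step} we have $V_t\cup M_t\vdash X$, so
\rn{cut} gives $V_t\vdash X$.

This holds for every $t\le m$, and $X\subseteq A$. Thus \rn{loop} applies with
$c=X\cap\{h\}$ and yields $Y\vdash X$. As $X\subseteq B$ and $Y$ is
$B$-saturated, $X\subseteq Y$. Therefore
$Z=V_0\cup M_0\subseteq Y\cup X=Y$.
\end{proof}

The \emph{rank} of $j\notin Y$ relative to $(Y,B,\theta)$ is the
lexicographically least pair $(\alpha,t)$ with $j\notin\Psi_t(Z_\alpha)$. We
call $\Psi_t(Z_\alpha)$ the \emph{region} of this rank and $G_t$ its
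\emph{target}. Ranks have three properties.
\begin{itemize}
\item[(R1)] The region is $B'$-saturated, contains $Y$, and does not
contain $j$.
\item[(R2)] Every $p$ outside the region has rank at most $(\alpha,t)$.
\item[(R3)] If $j\in G_t\cap B'$, then every rule $(P,j)$ has a premise
$p\notin Y$ of rank less than $(\alpha,t)$.
\end{itemize}
The first two hold by definition. For (R3), the region contains
$G_t\cap B'\cap F(Z_\alpha)$, so $j\notin F(Z_\alpha)$. Some $p\in P$ is
therefore outside $Z_\alpha$, and hence outside $\Psi_s(Z_\beta)\supseteq Y$
for some $\beta<\alpha$ and some $s$.

\subsubsection*{Finitely many tasks}
Let $\theta_1\cdots\theta_k$ be a list of tasks with scopes $A_1,\dots,A_k$.
Put $B_0=\U$, $B_i=B_{i-1}\cap A_i$ and $Y_0=\rho_\C F$. By
Theorem~\ref{thm:fp}, $Y_0$ is $B_0$-saturated. For $j\notin Y_0$ and
$i=1,\dots,k$, let $r_i$ be the rank of $j$ relative to
$(Y_{i-1},B_{i-1},\theta_i)$, and let $Y_i$ and $W_i$ be the region and the
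target of that rank. By (R1) this is well defined, and
$Y_0\subseteq\dots\subseteq Y_k$.

The \emph{signature} of $j$ at level $i$ is $\sig_i(j)=(r_1,\dots,r_i)$. It
depends only on $j$ and $\theta_1\cdots\theta_i$. Signatures of a given level
are well-ordered lexicographically. The sets $Y_i$ and $W_i$ depend on $j$ only
through $\sig_i(j)$.

\begin{lem}\label{lem:sig}
Let $j\in B_k\setminus Y_0$ and $(P,j)\in\I$. There is $p\in P\setminus Y_0$
such that $\sig_i(p)\le\sig_i(j)$ for all $1\le i\le k$, with strict inequality
whenever $j\in W_i$.
\end{lem}
\begin{proof}
The sets $Y_i$ and $W_i$ are those computed for $j$. We first note that
\begin{equation}\label{eq:star}
p\notin Y_i\quad\text{implies}\quad\sig_i(p)\le\sig_i(j).
\end{equation}
This is trivial for $i=0$. For $i>0$, induction gives
$\sig_{i-1}(p)\le\sig_{i-1}(j)$. If this inequality is strict we are done.
Otherwise the $i$-th ranks of $p$ and $j$ are relative to the same data, and
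(R2) applies.

Suppose that $j$ lies in no $W_i$. Since $Y_k$ is $B_k$-saturated and
$j\in B_k\setminus Y_k$, Lemma~\ref{lem:sat}(3) gives $j\notin F(Y_k)$. Choose
$p\in P\setminus Y_k$ and apply \eqref{eq:star} at every level.

Otherwise, let $l$ be least with $j\in W_l$. As $j\in B_l$, (R3) gives
$p\in P\setminus Y_{l-1}$ whose rank relative to $(Y_{l-1},B_{l-1},\theta_l)$
is less than $r_l$. By \eqref{eq:star}, $\sig_i(p)\le\sig_i(j)$ for $i<l$.
Whether or not equality holds at level $l-1$, we get $\sig_l(p)<\sig_l(j)$.
The inequality is then strict at all levels $i\ge l$.
\end{proof}

\subsubsection*{All tasks}
There may be uncountably many tasks, so we cannot enumerate them in advance.
Instead we collect the relevant ones while the branch is being built.

\begin{proof}[Proof of \textup{(2)$\Rightarrow$(3)} in Theorem~\ref{thm:main}]
Take any proof tree for a judgement $j_0\notin\rho_\C F$. We construct a branch
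with labels $j_0,j_1,\dots$ outside $\rho_\C F$, together with finite lists of
tasks $\Lambda_n$, starting from $\Lambda_{-1}=\varepsilon$.

Suppose that $j_0,\dots,j_n$ have been chosen. Let $\Theta_n$ be the set of
tasks all of whose targets meet $\{j_0,\dots,j_n\}$. It is countable, because
$\C$ is locally countable; fix an enumeration of it. Let $\Delta_n$ be the
finite set of tasks that appear among the first $n$ entries in one of the
enumerations of $\Theta_0,\dots,\Theta_n$. Obtain $\Lambda_n$ from
$\Lambda_{n-1}$ in two steps:
\begin{itemize}
\item delete the tasks whose scope does not contain $j_n$;
\item append the tasks of $\Delta_n$ that are not in the list and whose scope
contains $j_n$.
\end{itemize}
Now $j_n$ lies in the scope of every task of $\Lambda_n$. Apply
Lemma~\ref{lem:sig} to $\Lambda_n$ and to the rule used at the current node.
Let $j_{n+1}$ be the resulting premise, and move to the child with that label.

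Suppose that this branch fulfils a task $\theta$. Then $\theta\in\Theta_n$ for
some $n$. So, for all large $n$, we have $\theta\in\Delta_n$ and $j_n$ is in the
scope of $\theta$. Hence from some point on $\theta$ is in the list and is never
deleted. From then on, the finitely many tasks in front of it can only be
deleted, and none is inserted among them. Therefore, for all large $n$, the
list $\Lambda_n$ begins with a fixed list $\theta_1\cdots\theta_i$ with
$\theta_i=\theta$.

By Lemma~\ref{lem:sig}, the signatures $\sig_i(j_n)$ for this fixed list are
eventually non-increasing, hence eventually constant. Then $W_i$ is a fixed
target of $\theta$ and, again by Lemma~\ref{lem:sig}, $j_n\notin W_i$ for all
large $n$. This contradicts the choice of $\theta$.

Thus the branch fulfils no task. A valid branch on which some judgement occurs
infinitely often does fulfil a task, so the tree does not witness (2).
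\end{proof}

\section{An inductive characterisation}\label{sec:ind}

Under a validity condition, a circular hypothesis must carry more information
than a judgement. It may be used only after the required sets have been
visited, and only if its scope has not been left.

A \emph{hypothesis} is a triple $(h,\G,A)$, consisting of a judgement $h$, a
finite family $\G$ of \emph{pending} subsets of $\U$, and a scope
$A\subseteq\U$. A \emph{stack} $H$ is a finite list of hypotheses. We write
$\scp(H)$ for the intersection of their scopes, with $\scp(\varepsilon)=\U$.
The stack $H/j$ is obtained by removing, from every hypothesis of $H$, the
pending sets that contain $j$.

\begin{defi}\label{def:loop}
Judgements $H\rhd j$ are derived by the rules
\[
\rn{hp}\ \frac{}{H\rhd j}
\qquad\qquad
\rn{unfold}\ \frac{\{\,(H'K)/j\rhd p\mid p\in P\,\}}{H\rhd j}
\]
Rule \rn{hp} requires that $H$ contain a hypothesis $(j,\emptyset,A)$. Rule
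\rn{unfold} requires that $(P,j)\in\I$, that $H'$ be a prefix of $H$, that $K$
be empty or a single hypothesis $(j,\G,A)$ with $(\G,A)\in\C$, and that
$j\in\scp(H'K)$. We write $D(H)$ for the set of $j$ such that $H\rhd j$ has a
well-founded derivation.
\end{defi}

Discarding a hypothesis also discards all later ones. This prevents the
interleaving of cycles that are valid separately but not together.

For $\C=\Triv$ nothing is ever pending and all scopes are $\U$. The derivations
that always keep the whole stack and always add a hypothesis are then those of
\cite[Definition~5.1]{Dag21}, read with arbitrary sets of premises. Every
derivation of $\varepsilon\rhd j$ can be put in this form, by recording at each
node all judgements met on the way from the root.

Write $H\preceq H^+$ if $H^+$ is obtained from $H$ by removing some pending
sets and appending some hypotheses. In particular, $H\preceq H/j$.

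\begin{lem}\label{lem:weak}
If $H\preceq H^+$, then $D(H)\subseteq D(H^+)$.
\end{lem}
\begin{proof}
We use induction on derivations. An instance of \rn{hp} remains one. For
\rn{unfold}, keep the prefix of $H^+$ that has the same length as $H'$, and use
the same $K$. The scopes are unchanged, and the old and new stacks of the
premises are related by $\preceq$.
\end{proof}

The next lemma gives (3)$\Rightarrow$(4), on taking $Y=\emptyset$,
$X=\rho_\C F$ and $H=\varepsilon$.

\begin{lem}\label{lem:complete}
If $Y\vdash X$, $X\subseteq\scp(H)$ and $Y\subseteq D(H)$, then
$X\subseteq D(H)$.
\end{lem}
\begin{proof}
We use rule induction on $Y\vdash X$, for all $H$ at once. The cases \rn{join}
and \rn{cut} follow directly from the induction hypotheses. For \rn{step}, each
$j\in X$ has a rule $(P,j)$ with $P\subseteq Y\subseteq D(H/j)$, and we apply
\rn{unfold} with $H'=H$ and $K=\varepsilon$.

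Consider \rn{loop}, with clause $(\G,A)$ and a finite set
$C\subseteq X\subseteq A$. By Lemma~\ref{lem:basic}, each $j\in X$ has a rule
$(P_j,j)$ with $P_j\subseteq Y\cup X$. Let $E$ range over lists of hypotheses
$(h,\G',A)$ with $h\in C$ and $\G'\subseteq\G$. For each such $E$ we have
$X\subseteq\scp(HE)$ and, by Lemma~\ref{lem:weak}, $Y\subseteq D(HE)$.

We prove $X\subseteq D(HE)$ for all $E$; the case $E=\varepsilon$ is our goal.
The proof is by an inner lexicographic induction, first on the number of
elements of $C$ that have no hypothesis in $E$, and then on the total number of
pending sets in $E$.
\begin{itemize}
\item Suppose that some $G$ is pending in $E$, and let $j\in X\cap G$. The list
$E/j$ is smaller than $E$, so
\[
P_j\subseteq Y\cup X\subseteq D(H(E/j))\subseteq D((HE)/j).
\]
By \rn{unfold}, $j\in D(HE)$. Thus $Y\cup(X\cap G)\subseteq D(HE)$. The outer
induction hypothesis for $Y\cup(X\cap G)\vdash X$ gives $X\subseteq D(HE)$.
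\item Suppose that nothing is pending in $E$, and let $j\in C$. If $j$ has a
hypothesis in $E$, then $j\in D(HE)$ by \rn{hp}. Otherwise the list
$E'=E\,(j,\G,A)$ is smaller than $E$, so
\[
P_j\subseteq Y\cup X\subseteq D(HE')\subseteq D((HE')/j),
\]
and $j\in D(HE)$ by \rn{unfold}. Thus $Y\cup C\subseteq D(HE)$. The outer
induction hypothesis for $Y\cup C\vdash X$ gives $X\subseteq D(HE)$. \qedhere
\end{itemize}
\end{proof}

It remains to prove (4)$\Rightarrow$(1).

\begin{lem}\label{lem:sound}
$D(\varepsilon)\subseteq\Rec(\I,\C)$.
\end{lem}
\begin{proof}
Take a well-founded derivation of $\varepsilon\rhd j$. Its root is an instance
of \rn{unfold}. The \emph{outgoing stack} of an \rn{unfold} node is the stack
$(H'K)/j$ of its premises. Each hypothesis in a stack was added at a unique
node, its \emph{origin}.

Form a graph on the \rn{unfold} nodes, labelling $H\rhd p$ by $p$. Keep the
tree edges between these nodes. Replace each edge into an \rn{hp} leaf by a
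\emph{back edge} to the origin of a hypothesis that justifies the leaf. This
origin has the same label as the leaf, and it is the source of the edge or an
ancestor of it. The unfolding of the graph from the root is a proof tree for
$j$. It suffices to show that every infinite path $v_0v_1\cdots$ in the graph
visits some node infinitely often and has a valid sequence of labels. Below,
depth and subtrees refer to the derivation.

\emph{Some node recurs.} The endpoints of an edge between nodes of depth at
least $d$ have the same ancestor at depth $d$. If the depths of the $v_n$
tended to infinity, their ancestors at each depth would stabilise, and these
ancestors would form a branch of the derivation. So there is a least depth $d$
that occurs infinitely often. After removing a prefix of the path, all $v_n$
lie in the subtree of one node $u$ of depth $d$, and $u$ is visited infinitely
often. The returns to $u$ use back edges. Hence $u$ is the origin of a
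hypothesis $e$, added for some clause $(\G,A)\in\C$.

\emph{The path stays in $A$.} By the side condition of \rn{unfold}, it is
enough to show that $e$ is in the outgoing stack of every $v_n$. Suppose not,
and let $w\ne u$ be the first node on the tree path from $u$ to $v_n$ that
discards $e$. The prefix kept at $w$ contains only hypotheses that precede $e$,
and their origins are proper ancestors of $u$. Hence every edge leaving the
subtree of $w$ ends at depth less than $d$. The path therefore stays in that
subtree after time $n$ and never returns to $u$, a contradiction.

\emph{The path meets each $G\in\G$ infinitely often.} Consider a segment
between consecutive visits to $u$, ending with a back edge from a node $v$. In
the outgoing stack of $v$, the hypothesis $e$ has no pending set. So $G$
contains the label of some node $w$ on the tree path from $u$ to $v$, endpoints
included. If $w\neq u$, the only edge entering the subtree of $w$ from outside
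is the tree edge into $w$. In either case the segment visits $w$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Recurrent reasoning}\label{sec:reason}

To bound $\Rec(\I,\C)$ from above, Theorem~\ref{thm:main} allows induction on
the rules of Definition~\ref{def:loop}. For a lower bound, it suffices to
exhibit a tree as in item (2) of the theorem. The simplest such trees come from
a \emph{selection} on a set $X\subseteq\U$, that is, a map
$s\colon X\to\wp(X)$ with $(s(j),j)\in\I$ for all $j\in X$. An
\emph{$s$-path} is an infinite sequence in the domain of $s$ with
$j_{n+1}\in s(j_n)$ for all $n$. We call $s$ \emph{recurrent} if some judgement
occurs infinitely often on each $s$-path.

\begin{prop}[Recurrent coinduction]\label{prop:coind}
If $X$ has a recurrent selection all of whose paths are valid, then
$X\subseteq\Rec(\I,\C)$. For the trivial condition this principle is complete:
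$\Rec(\I,\Triv)$ has a recurrent selection.
\end{prop}
\begin{proof}
Unfolding $s$ from $j\in X$ gives a valid proof tree in which equal labels
carry equal subtrees. This tree is therefore recurrent.

For the second claim, we show by rule induction that $Y\vdash X$ yields a map
$s$ on $X\setminus Y$, with $(s(j),j)\in\I$ and $s(j)\subseteq Y\cup X$, such
that some judgement occurs infinitely often on each $s$-path.
\begin{description}
\item[\rn{step}] Choose $s(j)\subseteq Y$. There are no $s$-paths.
\item[\rn{join}] Well-order the indices, and let $s(j)=s_i(j)$ for the least
$i$ with $j\in X_i$. This index does not increase along a path, so each path
has a tail that is an $s_i$-path for a single $i$.
\item[\rn{cut}] Use the first map on $X\setminus Y$ and the second on
$X'\setminus(Y\cup X)$. A path that enters the first set stays there.
\item[\rn{loop}] Let $C$ be the finite set used in the rule. Extend the map on
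$X\setminus(Y\cup C)$ to $C\setminus Y$ by any rules provided by
Lemma~\ref{lem:basic}. A path either meets the finite set $C$ infinitely often,
or has a tail that is a path of the old map.
\end{description}
Now take $Y=\emptyset$ and $X=\rho_\Triv F=\Rec(\I,\Triv)$.
\end{proof}

Every selection on a finite set is recurrent, so the proposition contains the
regular coinduction principle \cite[Proposition~6.1]{Dag21}. It also covers the
server of the introduction, where every path returns to $\live(\idle)$. Under a
non-trivial condition, however, selections are not enough.

\begin{exa}\label{ex:memory}
Consider the following rules, for $n\in\N$, with the B\"uchi condition that the
set $\{b_n\mid n\in\N\}$ be met infinitely often:
\[
\frac{c_0\quad c_1\quad c_2\quad\cdots}{r}\qquad
\frac{r}{c_n}\qquad\frac{b_n}{c_n}\qquad\frac{c_{n+1}}{b_n}
\]
Above each premise $c_n$ of $r$, place $b_n$, then $c_{n+1}$, and then a copy
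of the whole tree. This gives a valid recurrent proof tree for $r$.

Now let $s$ be a selection on a set containing $r$. If $s(c_n)=\{r\}$ for some
$n$, the path $r,c_n,r,c_n,\dots$ is invalid. Otherwise
$c_0,b_0,c_1,b_1,\dots$ is a path without repetitions. So no recurrent
selection with valid paths proves $r$.
\end{exa}

\section{Instances and limits of validity conditions}\label{sec:inst}

\subsection{Regular derivations}
For finitary systems, the characterisations of valid regular derivability need
no countability assumption.

\begin{cor}\label{cor:fin}
Let $\I$ be finitary and let $\C$ be any condition. Then $j$ has a valid
regular proof tree iff $j\in\rho_\C F_\I$ iff $\varepsilon\rhd j$ has a finite
derivation.
\end{cor}
\begin{proof}
A regular tree has finitely many labels. Whether one of its branches satisfies
a clause thus depends only on the set of labels that occur infinitely often,
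and there are finitely many such sets. So a valid regular tree for $j$ is valid
for some finite $\C'\subseteq\C$, and Theorem~\ref{thm:main} gives
$j\in\rho_{\C'}F_\I\subseteq\rho_\C F_\I$. The other implications follow from
Lemmas~\ref{lem:complete} and~\ref{lem:sound}, K\"onig's lemma and
Proposition~\ref{prop:konig}.
\end{proof}

With $\C=\Triv$ and Proposition~\ref{prop:conserv}, we recover the two
characterisations of \cite{Dag21}. That paper also describes the regular proof
trees themselves as a fixed point, and this extends as well. Take proof trees
as judgements, with one rule deriving each tree from its direct subtrees, and
pull a locally countable $\C$ back along the root map. The result is still
locally countable. By (2)$\Leftrightarrow$(3) in Theorem~\ref{thm:main}, its
recurrent fixed point is the set of valid recurrent proof trees.

For parity conditions there is a closed form. Partition $\U$ into
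$\U_0,\dots,\U_d$, and let $\C$ require that the greatest $i$ for which $\U_i$
is met infinitely often be even. Put
$\Phi(X_0,\dots,X_d)=\bigcup_i(\U_i\cap F_\I(X_i))$.

\begin{prop}\label{prop:parity}
If $\I$ is finitary, then
\[
\rho_\C F_\I=\sigma_dX_d.\cdots\sigma_0X_0.\,\Phi(X_0,\dots,X_d),
\]
where $\sigma_i=\rho$ for even $i$ and $\sigma_i=\mu$ for odd $i$.
\end{prop}
\begin{proof}
We use the game characterisation of nested fixed points \cite{EJ91,BKMP19} in
the following form. Over a finite universe, the displayed expression with $\nu$
in place of $\rho$ is the set of judgements that have a valid proof tree.

For finite $S\subseteq\U$, let
$\Phi^S(X_0,\dots,X_d)=S\cap\Phi(X_0\cap S,\dots,X_d\cap S)$. Call a family of
monotone maps $(K^S)_S$ \emph{local} if it increases with $S$, and each $K^S$
takes values in $\wp(S)$ and depends only on the intersections of its arguments
with $S$. The family $(\Phi^S)_S$ is local, with union $\Phi$. The union $K$ of
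a local family is finitary and, for fixed values of the other arguments,
\[
\mu X.K=\bigcup_S\mu X.K^S,\qquad \rho X.K=\bigcup_S\nu X.K^S.
\]
In the first equation, $\supseteq$ is clear. Let $M$ be the right-hand side.
For each $S$ there is $S'\supseteq S$ with $M\cap S\subseteq\mu X.K^{S'}$, so
$K^S(M)\subseteq\mu X.K^{S'}\subseteq M$. Hence $K(M)\subseteq M$, which gives
$\subseteq$. For the second equation, each $\nu X.K^S$ is a finite post-fixed
point of $K$, and each finite post-fixed point of $K$ is post-fixed for some
$K^S$.

The families $(\mu X.K^S)_S$ and $(\nu X.K^S)_S$ are again local in the
remaining arguments. Applying the equations $d+1$ times, we find that the
expression in the statement is the set of judgements having a valid proof tree
with finitely many labels. By Theorem~\ref{thm:main} and
Proposition~\ref{prop:konig}, this set is $\rho_\C F_\I$.
\end{proof}

\subsection{Conditions given by automata}
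Let a deterministic Muller automaton have a finite state set $Q$, an initial
state $q_0$ and transitions $\delta\colon Q\times\U\to Q$, and let it accept
$\mathcal{W}\subseteq\U^\omega$. Define a system $\I^\delta$ on $\U\times Q$
with a rule $(P\times\{\delta(q,j)\},(j,q))$ for each $(P,j)\in\I$ and
$q\in Q$. Let $\C$ be the Muller condition of the automaton, read on second
components.

\begin{cor}
For any inference system $\I$, the following are equivalent.
\begin{itemize}
\item $j$ has a recurrent proof tree whose branches lie in $\mathcal{W}$.
\item $j$ has a proof tree each of whose branches lies in $\mathcal{W}$ and
meets some judgement infinitely often.
\item $(j,q_0)\in\rho_\C F_{\I^\delta}$.
\end{itemize}
\end{cor}
\begin{proof}
The first item implies the second. Annotating a tree with the run of the
automaton is a bijection between proof trees for $j$ with branches in
$\mathcal{W}$ and valid proof trees for $(j,q_0)$. As $Q$ is finite, a
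judgement that occurs infinitely often on a branch does so with some fixed
state. Erasing states turns a recurrent tree into a recurrent tree.
Theorem~\ref{thm:main} now gives the remaining implications.
\end{proof}

\subsection{Corules}
Let $\I^{\mathrm{co}}$ be a set of corules \cite{ADZ17}, and let
$M=\mu F_{\I\cup\I^{\mathrm{co}}}$. The corules accept the proof trees of $\I$
all of whose labels lie in $M$. These are exactly the trees that are valid for
the single clause $(\emptyset,M)$. Indeed, $M$ is closed under $\I$, so a node
labelled outside $M$ has a child labelled outside $M$, and thus lies on an
invalid branch. Hence the flexible regular interpretation of
\cite[Section~7]{Dag21} is an instance of Corollary~\ref{cor:fin}, and
Theorem~\ref{thm:main} extends it to infinitary rules.

Dagnino asks whether corules can enforce conditions such as parity
\cite[Section~8]{Dag21}. If the corules are to depend on the condition only,
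and not on the rules, they cannot. Let $\U=\{a,b\}$ and require $b$ to occur
infinitely often. The system $\{(\{b\},b)\}$ proves $b$, which forces
$b\in\mu F_{\I^{\mathrm{co}}}$. For the system $\{(\{a\},a),(\{b\},a)\}$ we then
have $a\in M$. So the corules accept the tree $a,a,a,\dots$, although $a$ has
no valid proof tree.

\subsection{The restrictions are needed}
Theorem~\ref{thm:main} assumes that the condition is locally countable and that
each family $\G$ is finite.

\begin{exa}\label{ex:aleph}
Let $\U=\omega_1\cup\{r\}$, with the rule $(\omega_1,r)$ and the rules
$(\{r\},\alpha)$ for $\alpha<\omega_1$. Take the $\aleph_1$ clauses
$(\emptyset,\{\beta\mid\beta<\alpha\}\cup\{r\})$, for $\alpha<\omega_1$. The
unique proof tree for $r$ is recurrent. It is valid, because every countable
subset of $\omega_1$ is bounded.

On the other hand, rule induction shows that $\emptyset\vdash X$ implies
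$X=\emptyset$. For \rn{step}, we have $F(\emptyset)=\emptyset$, and the cases
\rn{join} and \rn{cut} are immediate. For \rn{loop}, the set $X$ is countable,
and $X\subseteq F(X)$ by Lemma~\ref{lem:basic}; but the only non-empty
post-fixed point is $\U$. So $\rho_\C F=\emptyset$, and (1) does not imply (3).
\end{exa}

\begin{exa}\label{ex:infG}
Let $\U=\N\cup\{r\}$, with rules $(\{n\},r)$ and $(\{r\},n)$ for $n\in\N$.
Suppose we allowed the single clause with scope $\U$ and the infinite family
$\G=\{\{n\mid n\ge k\}\mid k\in\N\}$. The tree $r,0,r,1,r,2,\dots$ witnesses
(2). A recurrent proof tree has finitely many labels by
Proposition~\ref{prop:konig}, so it is invalid. Thus (2) does not imply (1).
\end{exa}

\section{Related work}\label{sec:related}

The closest work is \cite{Dag21}, from which we take the problem and the plan
of comparing proof trees, a fixed point and an inductive system. Its fixed
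point is an instance of the construction of Ad\'amek, Milius and Velebil
\cite{AMV06}, which is stated for finitary functors. We know of no earlier
extension of the characterisations in \cite{Dag21} to infinitary rules or to
the conditions considered here.

Assuming a conclusion while proving it is the idea behind Winskel's tagged
fixed points \cite{Win91} and parameterised coinduction \cite{HNDV13}. Rule
\rn{loop} restricts this idea to compact assumptions and adds the obligations
of a clause. The stacks of Section~\ref{sec:ind} are related to the induction
orders of Sprenger and Dam \cite{SD03} and to reset proofs \cite{LW24}, which
also replace a global condition by checks on single cycles. Abstract accounts
of cyclic proofs are given by Afshari and Wehr \cite{AW22}, Grotenhuis and
Otten \cite{GO26}, and Kori \cite{Kor26}. They study how to check, transform or
interpret a given proof. Our subject is the set of judgements for which a proof
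exists.

A valid proof tree is a winning strategy in a game, and Section~\ref{sec:sem}
adapts several techniques from that area. Ordinal signatures go back to Streett
and Emerson \cite{SE89}, and nested ranks for Rabin conditions to Klarlund and
Kozen \cite{KK95}. The operators $\Psi_t$ follow the fixed point solution of
Rabin games by Piterman and Pnueli \cite{PP06}; see \cite{BMMSS22} for finitely
many generalised pairs. The lists $\Lambda_n$ are a form of the appearance
records of Gurevich and Harrington \cite{GH82}. For a finite universe,
(2)$\Rightarrow$(1) follows from their finite-memory determinacy theorem. In
our setting every judgement contributes its own tasks, so the nesting has no
finite bound and the tasks need not be countable.

Games with infinitely many priorities were studied by Gr\"adel and Walukiewicz
\cite{GW06}. Casares, Ohlmann, Skrzypczak and Walukiewicz \cite{COSW26} prove
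positionality for min-parity objectives over arbitrary ordinals and for the
objective that some colour occurs infinitely often. The second claim of
Proposition~\ref{prop:coind} is a form of this known fact. Sun \cite{Sun26}
proves that countable unions of prefix-independent positional
$\mathbf{\Pi}^0_3$ objectives are positional. For positional objectives, the
well-ordered measures in these works offer another route to
(2)$\Rightarrow$(1). Our conditions need not be positional, and
Example~\ref{ex:memory} shows that adding recurrence destroys positionality
even for a B\"uchi condition.

\section{Conclusion}\label{sec:concl}

The agreement between circular derivations, a fixed point and an inductive
system does not depend on rules being finitary. Once regularity is read branch
by branch, it holds for every inference system and every locally countable
condition.

Two questions remain. Local countability cannot simply be omitted, but we have
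not characterised the conditions for which Theorem~\ref{thm:main} holds. Also,
Example~\ref{ex:memory} shows that a valid recurrent proof may need two
different subproofs of one judgement. We do not know how many are needed in
general for a given parity condition.

\end{document}
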